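# Order by disorder made sharp: an exact phase boundary for collective motion in a conservative model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $2d$ Hamiltonian model in which $N$ particles carry ferromagnetic spins coupled to their own velocities with strength $K$. At zero total momentum, simulations have shown that heating can magnetise this system and set it in motion, an effect so far regarded as a smooth finite-size crossover. We prove that, in crystalline states, it becomes a discontinuous transition when $N\to\infty$ at fixed $K\sqrt N$ and $T\ln N$. Let $K_c\propto N^{-1/2}$ be the zero-temperature threshold and $\bar J$ the exchange constant. For every ratio $K/K_c>1$, the magnetisation jumps from $0$ to $K_c/K$ at $T_*=8\sqrt3\pi\bar J\ln(K/K_c)/\ln N$. We obtain the limiting magnetisation curve, spin pattern and free energy. For the unrestricted fluid, we prove that macroscopic magnetisation requires $K=O(N^{-1/2})$, and that ground states have bounded exchange energy. The latter bound excludes the logarithmically expensive vortex states that had been proposed as the ground states of large systems.

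## I. Introduction

Collective motion is usually associated with a sustained input of energy. Bore *et al.* [1] showed that it also occurs in a conservative model, where a spin-velocity coupling breaks Galilean invariance. At zero total momentum, any magnetised state of this model must move.

Casiulis, Tarzia, Cugliandolo and Dauchot [2] studied its dense phase by simulation and by approximate energy balances. They reported polar, solitonic and four-vortex ground states. They also found that a non-magnetised system can acquire a magnetisation when heated, which they related to order by disorder (ObD) [3]. Their explanation is that spin waves reduce the magnetisation, and with it the kinetic cost of the polar state. They noted a resemblance to a first-order transition, but concluded that the effect is a crossover that fades with increasing size. Later work has addressed moving droplets [4], re-entrant clustering [5] and time reversal [6]. We know of no proof of the ObD effect. Tasaki's theorems on equilibrium flocks [7] do not cover this model, as he points out.

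In this paper we show that the mechanism proposed in Ref. [2] produces a sharp transition in a suitable limit, and we determine that transition exactly. With
$$\kappa=\frac K{K_c},\qquad \tau=\frac{T\ln N}{8\sqrt3\,\pi\bar J},\tag{1}$$
the magnetisation of a crystalline flock converges in probability:
$$|m|\longrightarrow\begin{cases}0,&0<\tau<\ln\kappa,\\ e^{-\tau},&\tau>\max(0,\ln\kappa).\end{cases}\tag{2}$$
Two further results need no assumption on the positions. They show that the scaling of $K$ is forced, and they correct the proposed ground-state diagram.

The main difficulty concerns the XY model itself. The factor $e^{-\tau}$ is familiar from spin-wave theory [8]. Newman and Wu [9] proved Gaussian fluctuations when $T$ vanishes fast enough for large gradients to be absent, and recent work treats correlations and scaling limits at fixed low temperature [10]. Those results describe typical configurations. Here the kinetic energy selects configurations whose probability at $K=0$ is a negative power of $N$, and we need the exact power. Since $\tau$ is arbitrary, vortex pairs cannot be discarded. We therefore prove a large-deviation bound with the sharp constant in their presence.

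Section II defines the ensembles. Section III treats ground states, and Sec. IV positive temperatures. Section V draws the consequences for velocities, and Sec. VI discusses the scope of the results. The density bounds and the large-deviation bound are proved in Apps. A and B.

## II. The Model

### A. The zero-momentum ensemble

The particles move in a periodic square of side $L>2$, at fixed density $\rho=N/L^2$. Up to a constant, the Hamiltonian of Ref. [2] is
$$\mathcal H=\sum_i\frac{|\mathbf p_i-K\mathbf s_i|^2+\omega_i^2}{2}+\sum_{i<j}\big[U(r_{ij})-J(r_{ij})\cos\theta_{ij}\big],$$
with $U(r)=4(1-r)_+^4$ and $J(r)=(1-r)_+^2$. We identify spins with complex numbers $s_i=e^{i\theta_i}$ and write $m=N^{-1}\sum_i s_i$.

We use the Gibbs measure at temperature $T$ on the surface $\sum_i\mathbf p_i=\mathbf 0$. The velocities are $\mathbf v_i=\mathbf p_i-K\mathbf s_i$, so the centre of mass moves at $\mathbf v_G=-K\mathbf m$ [1], and
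$$\sum_i|\mathbf v_i|^2=\sum_i|\mathbf v_i-\mathbf v_G|^2+NK^2|m|^2 .$$
At fixed spins, passing from $\mathbf p_i$ to $\mathbf v_i-\mathbf v_G$ is a translation of the constraint surface. Positions and spins therefore have the exact weight $e^{-H/T}$, where $V=U-J$ and
$$H=\sum_{i<j}V(r_{ij})+H_{\rm ex}+\frac{NK^2}2|m|^2,\qquad H_{\rm ex}=\sum_{i<j}J(r_{ij})(1-\cos\theta_{ij}).\tag{3}$$
Below, $c$ and $C$ are positive constants independent of $N$, whose values may change from line to line.

### B. Crystalline states

The energy estimates of Ref. [2] assume six neighbours per particle and a common exchange constant. We make this setting precise as follows.

Take a triangular lattice of spacing $a\in(1/\sqrt3,1)$ in a commensurate periodic box. The density used in Ref. [2] corresponds to $a\approx0.64$. The shape of the box is assumed to have a non-degenerate limit, for instance a square.

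A configuration is *crystalline with tolerance $\delta_0$* if the particles are labelled by the lattice sites and the displacements of neighbouring particles from their sites differ by at most $\delta_0$. The *crystalline ensemble* is the weight (3) restricted to such configurations. The spins are unrestricted. For small $\delta_0$ only lattice neighbours interact, and each bond $e$ has exchange $J_e=\bar J+O(\delta_0)$, where $\bar J=J(a)$.

For a field $f$ on the sites, in units of the lattice spacing, set
$$\hat f_k=\frac1N\sum_xf_xe^{-ik\cdot x},\qquad D(f)=\sum_e|\nabla_ef|^2=N\sum_k\lambda(k)|\hat f_k|^2 .$$
The Laplacian eigenvalues are $\lambda(k)=\frac32|k|^2+O(|k|^4)$. Label the wave vectors in the Brillouin zone by their integer coordinates $n\in\mathbb Z^2$ in the reciprocal lattice of the box. Then $N\lambda(k)\ge c|n|^2$, and $N\lambda(k)$ converges for each fixed $n$. With $\lambda_1$ the lowest non-zero eigenvalue, define
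$$K_c=\sqrt{\bar J\lambda_1},\qquad \Lambda=\lim N\lambda_1 .$$
For a square box, $\Lambda=4\sqrt3\pi^2$.

A *polar pattern* is a constant field $e^{i\alpha}$. A *soliton* is a plane wave $e^{i(k\cdot x+\alpha)}$ whose label $n$ satisfies $N\lambda(k)\to\Lambda$. We compare patterns in the norm
$$\|f\|^2=\sum_k\frac{|\hat f_k|^2}{1+N\lambda(k)},$$
which measures long-wavelength components and satisfies $|\hat f_0|\le\|f\|$.

## III. Finite-Size Ground States

### A. The unrestricted fluid

**Theorem 1.** *There is a constant $C$, depending only on $\rho$, such that for all $N\ge2$ and all $K$, every minimiser of (3) satisfies*
$$H_{\rm ex}+\tfrac12NK^2|m|^2\le C .$$

*Proof.* Choose positions minimising $\sum V$. By App. A, they place a bounded number of particles in every unit square. Number the particles by increasing abscissa and set $\theta_j=2\pi j/N$, so that $m=0$.

A vertical strip of unit width contains at most $CL$ particles. Interacting spins therefore differ by an angle of at most $CL/N$, modulo $2\pi$. There are at most $CN$ interacting pairs, so $H_{\rm ex}\le CN(L/N)^2\le C$.

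Hence $\min H\le\min\sum V+C$. The first term of (3) is at least $\min\sum V$ in any configuration, which proves the claim. ∎

In Ref. [2], four-vortex states are taken to be the ground states at large $N$, with an exchange energy growing as $\ln L$. By Theorem 1, no state with such an energy is a ground state for large $N$, whatever the value of $K$.

### B. The rigid crystal

We shall twice use the fact that **a trigonometric polynomial $u$ of unit modulus is a single plane wave**. To see this, order its frequencies by a generic linear form. If there are at least two, the difference between the last and the first occurs exactly once in $|u|^2$, which then cannot be constant.

**Proposition 2.** *Let $\delta_0=0$ and let $N$ be large. The ground states are the polar patterns if $K<K_c$, the plane waves with $\lambda(k)=\lambda_1$ if $K>K_c$, and both families if $K=K_c$.*

*Proof.* Following Luttinger and Tisza [11], write the spin energy as
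$$\frac N2\Big[K^2|\hat s_0|^2+\bar J\sum_{k\ne0}\lambda(k)|\hat s_k|^2\Big],\qquad\text{with }\sum_k|\hat s_k|^2=1 .$$
It is minimal exactly when $\hat s$ is supported on the modes with the smallest coefficient. These have $|k|=O(N^{-1/2})$, so distinct differences of frequencies remain distinct on the lattice. The fact above then applies. ∎

In a square box $K_cL\to\pi a\sqrt{6\bar J}$, which confirms the polar-soliton threshold estimated in Ref. [2].

## IV. Finite Temperature States

### A. Magnetisation of the unrestricted fluid

**Theorem 3.** *There is a constant $C$, depending only on $\rho$, such that for all $T>0$ and $0<K\le\sqrt N$,*
$$\langle|m|^2\rangle\le\frac{C}{K\sqrt N}.$$

*Proof.* We use a randomised form of Bloch's twist argument [12]. The map $\theta_i\mapsto\theta_i+k\cdot\mathbf r_i$, with $k\in(2\pi/L)\mathbb Z^2$, preserves the reference measure. Its energy change $\Delta H$ thus satisfies $\langle e^{-\Delta H/T}\rangle=1$, and Jensen's inequality gives $\langle\Delta H\rangle\ge0$.

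Let $\chi$ be smooth, radial, positive definite and supported in the unit disc, with $\chi(0)=1$. For $1\le\ell\le L/2$, the Fourier coefficients of $\chi(r/\ell)$ form a symmetric probability distribution on $k$. Averaging $\langle\Delta H\rangle\ge0$ over it gives
$$\frac{NK^2}2\langle|m|^2\rangle\le\Big\langle\sum_{i<j}J(r_{ij})\,|1-\chi(r_{ij}/\ell)|\Big\rangle+\frac{K^2}{2N}\Big\langle\sum_{i,j}|\chi(r_{ij}/\ell)|\Big\rangle .$$
By App. A, the mean number of pairs within distance $\ell\ge1$ is at most $CN\ell^2$. Since $|1-\chi(r/\ell)|\le Cr^2/\ell^2$, we obtain
$$\langle|m|^2\rangle\le C\Big(\frac1{K^2\ell^2}+\frac{\ell^2}N\Big).$$
If $K\sqrt N\ge4\rho$, take $\ell^2=\sqrt N/K$. Otherwise the claim follows from $|m|\le1$. ∎

There is thus no collective motion in the thermodynamic limit at fixed $K$, at any density or temperature. To keep a macroscopic magnetisation, one must keep $K\sqrt N$ bounded.

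### B. The order-by-disorder transition

Consider crystalline ensembles with $N\to\infty$ and $\delta_0\to0$ at any rate, the rigid case included. Suppose that the parameters (1) converge to limits $\kappa\in[0,\infty)$ and $\tau\in(0,\infty)$. Put
$$m_0=e^{-\tau},\qquad g=\kappa^2m_0^2 .$$
Call *optimal* the polar patterns if $g<1$, the solitons if $g>1$, and both families if $g=1$.

**Theorem 4.** *For every $\varepsilon>0$ there is $c>0$ such that, for large $N$ and with probability at least $1-N^{-c}$,*
$$\|s-m_0u\|\le\varepsilon\quad\text{for some optimal pattern }u .$$
*Moreover, the total free energy associated with (3) satisfies*
$$F(K,T)-F(0,T)\longrightarrow\frac{\bar J\Lambda}{2}\,\min\big(\kappa^2e^{-2\tau},\,1\big).\tag{4}$$

Taking the zero mode gives Eq. (2). For every $\kappa>1$, the system stays in a non-magnetised soliton state up to
$$T_*=\frac{8\sqrt3\,\pi\bar J}{\ln N}\,\ln\frac K{K_c}.\tag{5}$$
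There the free energy (4) has a kink and $|m|$ jumps to $K_c/K$. Intermediate magnetisations are excluded even at the transition.

The jump persists when the tolerance is small but independent of $N$.

**Corollary 5.** *Fix $\kappa>1$, $\varepsilon>0$ and a compact interval $I\subset(0,\infty)$. There is a tolerance $\delta_0>0$ such that, for all large $N$ and each $\tau\in I$, the following holds with probability at least $1-N^{-\delta_0}$:*

- *$|m|\le\varepsilon$ if $\tau\le\ln\kappa-\varepsilon$;*
- *$\big||m|-e^{-\tau}\big|\le\varepsilon$ if $\tau\ge\ln\kappa+\varepsilon$;*
- *one of these two inequalities holds if $|\tau-\ln\kappa|<\varepsilon$.*

*Proof.* Otherwise there are counterexamples with $\delta_0=1/j$, $N_j\to\infty$ and $\tau_j\in I$. A subsequence along which $\tau_j$ converges contradicts Theorem 4. ∎

### C. Derivation of the free energy

Write $\beta=\bar J/T$, which is of order $\ln N$, and let $\mathbb P_0$ be the crystalline ensemble at $K=0$. By (3), the ensemble at coupling $K$ is $\mathbb P_0$ reweighted by
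$$W=\exp\Big[-\frac\beta2\big(\Lambda\kappa^2+o(1)\big)|m|^2\Big].$$
Let $\mathcal N(E,\varepsilon)$ be the set of spin fields $s$ such that $\|s-m_0u\|\le\varepsilon$ for some field $u$ with $|u|=1$ and $D(u)\le E$. The following estimate is proved in App. B.

**Proposition 6.** *For all $E,\varepsilon>0$,*
$$\mathbb P_0\big(s\notin\mathcal N(E,\varepsilon)\big)\le e^{-\beta(E/2-o(1))}.$$

In words, thermal fluctuations shorten the coarse-grained spin by the factor $m_0$, but do not lower the cost of bending its direction. We deduce Theorem 4 in three steps. Set $\Phi_*=\Lambda\min(g,1)$.

**Lower bound on the partition function.** Fix $h>0$. Let $\mathcal T$ be the event that $\|s-m_0e^{i\alpha}\|\le h$ for some $\alpha$. A unit field with small $D$ is close to a constant, since $\sum_{k\neq0}|\hat u_k|^2\le D(u)/N\lambda_1$. Proposition 6 with small $E$ and $\varepsilon$ therefore gives $\mathbb P_0(\mathcal T)\to1$. On $\mathcal T$ we have $|m|\le m_0+h$.

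Now choose $k$ with $\lambda(k)=\lambda_1$. Both twists $s_x\mapsto s_xe^{\pm ik\cdot x}$ map $\mathcal T$ into $\{|m|\le Ch\}$. The average of their exchange-energy changes is
$$\sum_eJ_e\cos(\nabla_e\theta)\,(1-\cos k\cdot e)\le\tfrac12\bar J\big(\Lambda+o(1)\big).$$
Convexity of the exponential gives $\mathbb P_0(|m|\le Ch)\ge e^{-\beta(\Lambda+o(1))/2}\,\mathbb P_0(\mathcal T)$. Using the better of the two events and letting $h\to0$, we obtain
$$\langle W\rangle_0\ge e^{-\beta(\Phi_*+o(1))/2}.\tag{6}$$

**The variational problem.** For unit fields define $\Phi(u)=D(u)+\Lambda g|\hat u_0|^2$. Parseval's identity gives $\Phi(u)\ge\Phi_*-o(1)$. We claim that there is $\eta\in(0,1)$ such that, for large $N$,
$$\Phi(u)\ge\Phi_*+\eta\quad\text{if $u$ is at distance at least $\varepsilon/2$ from all optimal patterns.}\tag{7}$$

Indeed, suppose that $\Phi(u_N)\to\Phi_*$ along a subsequence. The sums $\sum_n|n|^2|\hat u_N(n)|^2$ are bounded, so the Fourier coefficients converge in $\ell^2(\mathbb Z^2)$ along a further subsequence. By Fatou's lemma, the limit is supported on the finitely many modes whose limiting coefficient in $\Phi$ equals $\Phi_*$.

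The resulting trigonometric polynomial approximates $u_N$ in mean square on the sites, which become equidistributed in the rescaled box. It therefore has unit modulus, and by Sec. III B it is a single plane wave. Thus $u_N$ approaches an optimal pattern, which proves (7).

**Upper bound.** Take $h<\varepsilon/2$. Put $\mathcal N_0=\emptyset$ and $\mathcal N_j=\mathcal N(jh,h)$ for $1\le j\le\lceil(\Lambda+1)/h\rceil$. Configurations outside the last of these sets contribute at most $e^{-\beta(\Lambda+1-o(1))/2}$ to $\langle W\rangle_0$.

The shell $\mathcal N_j\setminus\mathcal N_{j-1}$ has probability at most $e^{-\beta((j-1)h-o(1))/2}$. For $s$ in this shell, let $u$ be a field as in the definition of $\mathcal N_j$. Then $D(u)\le jh$ and $|m|\ge m_0|\hat u_0|-h$, so
$$(j-1)h+\Lambda\kappa^2|m|^2\ge\Phi(u)-Ch .$$
Each shell therefore contributes at most $e^{-\beta(\Phi_*-Ch-o(1))/2}$. The number of shells does not depend on $N$. Letting $h\to0$ and using (6) proves (4).

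Finally, if $s$ is at distance more than $\varepsilon$ from $m_0$ times every optimal pattern, then (7) applies to $u$. Such configurations contribute at most $e^{-\beta(\Phi_*+\eta-Ch-o(1))/2}$. For small $h$, division by (6) bounds their probability by $e^{-\beta\eta/4}\le N^{-c}$. This proves Theorem 4. ∎

## V. Ordering of Velocities

Since $|\mathbf v_G|=K|m|$, Theorem 4 gives, for $\kappa>1$,
$$\frac{|\mathbf v_G|}{K_c}\longrightarrow\begin{cases}0,&\tau<\ln\kappa,\\ \kappa e^{-\tau},&\tau>\ln\kappa .\end{cases}$$
Just above the transition, the flock moves at speed $K_c$, **whatever the value of $\kappa$**. By Proposition 2 this is also the largest speed of any ground state of the rigid crystal. Heating thus restores all the speed that was lost when $K$ crossed $K_c$, and never more.

By Sec. II A, the relative velocities are Maxwellian and independent of the spins. As $K_c^2/T\to0$, the motion is a slow drift of the whole system, and individual velocities remain disordered. This agrees with the weak velocity polarisation observed in Ref. [2].

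## VI. Discussion and Conclusion

The fate of the ObD effect depends on how the large-size limit is taken. At fixed $K$ it disappears, as anticipated in Ref. [2] and proved in Theorem 3. In the scaling (1) it becomes a discontinuous transition, which occurs for every ratio $K/K_c>1$.

Equation (4) also corrects the approximate free energy of Ref. [2] at leading order. The polar branch given there has the right form, once its spin-wave constant $8\pi$ is replaced by the triangular-lattice value $8\sqrt3\pi$. Its soliton branch, however, contains an entropic term $-T\ln(L/a)$. In the scaling (1) this term tends to $-4\sqrt3\pi\bar J\tau$, and it would suppress the polar state altogether at large $\kappa$. Equation (4) shows that it is absent. Physically, translating a soliton amounts to rotating all spins, a freedom that the polar state shares.

The results have three limitations.

- Theorem 4 and Corollary 5 concern crystalline configurations. We have not proved that the fluid crystallises, nor treated lattice defects.
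- The transition is sharp in the scaled variables. The temperature $T_*$ vanishes as $1/\ln N$, and the free-energy difference (4) is of order one rather than extensive.
- We fix the temperature and the momentum, whereas the simulations fix the energy and the momentum. We make no claim about relaxation times, so long-lived vortex states are compatible with our results.

## Appendix A: Density bounds

Divide the box into equal square cells of side between $1/4$ and $1/2$. For weights $w_i\ge0$, let $W_\square$ be the total weight in a cell. We first prove the superstability bound
$$\sum_{i,j}w_iw_jV(r_{ij})\ge c\sum_\square W_\square^2 .\tag{A1}$$

View $V$ as a radial function on $\mathbb R^3$, with transform $\hat V(k)=4\pi\int_0^1r^2V(r)\,\mathrm{sinc}(kr)\,dr$. The function $V$ is positive for $r<1/2$ and non-positive beyond, and $\int_0^1r^2V\,dr=1/210$.

For $0<k\le2\pi$, the product $V(r)[\mathrm{sinc}(kr)-\mathrm{sinc}(k/2)]$ is non-negative and not identically zero. Hence $\hat V>0$ on $[0,2\pi]$. For $k\ge2\pi$, integration by parts gives
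$$\frac{k^4\hat V(k)}{4\pi}=28-2\cos k+\frac{6\sin k}k-\frac{384+96\cos k}{k^2}+\frac{480\sin k}{k^3}>10 .$$
Thus $\hat V\ge c(1+k)^{-4}$.

Let $\phi\ge0$ be smooth, radial, supported in $r<1$, and at least $1$ for $r\le3/4$. For small $c$, the function $V-c\phi$ is positive definite. It remains so after restriction to a plane and periodisation. Every cell has diameter below $3/4$, so (A1) follows.

From $2W_\square W_{\square'}\le W_\square^2+W_{\square'}^2$ we also have, for $\ell\ge1$,
$$\sum_{i,j:\,r_{ij}\le\ell}w_iw_j\le C\ell^2\sum_\square W_\square^2 .\tag{A2}$$

**Positive temperature.** Take $w_i=1$. Then (A1) gives $H\ge c\sum W_\square^2-3N/2$. The mean of $H$ increases with $T$, so it is at most its average under the uniform measure, which is bounded by $CN+K^2/2$. For $K^2\le N$ this gives $\langle\sum W_\square^2\rangle\le CN$. The pair bound used in Theorem 3 follows from (A2).

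**Minimisers of $\sum V$.** Moving one particle to a uniformly random position cannot lower the energy. Hence $\sum_jV(r_{ij})\le C$ for every $i$.

Let $d_i$ be the distance from particle $i$ to an arbitrary point, and put $w_i=e^{-\epsilon d_i}$. Multiply the last inequality by $w_i^2$ and sum over $i$. For interacting pairs, $|w_i^2-w_iw_j|\le2\epsilon w_iw_j$. With a small fixed $\epsilon$, Eqs. (A1) and (A2) yield
$$c\sum_\square W_\square^2\le C\sum_iw_i^2\le C\Big(\sum_\square W_\square^2\Big)^{1/2}.$$
The last step uses the Cauchy–Schwarz inequality and the summability of the exponential weight over cells. Thus $\sum W_\square^2\le C$, and the cell containing the chosen point holds a bounded number of particles.

## Appendix B: Proof of Proposition 6

We prove the bound for an arbitrary sequence of fixed crystalline positions. It is then uniform in the positions and can be averaged over them. The spins form an XY model with couplings $\beta_e=J_e/T=\beta(1+o(1))$, uniformly in $e$.

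Fix $\delta\in(0,1/10)$ and $M>0$. An event is *negligible* if its probability is $O(e^{-M\beta})$. Bond fields are antisymmetric functions on oriented bonds. The hexagon $B(x,r)$ consists of the sites within graph distance $r$ of $x$, and its boundary is a cycle of $6r$ bonds.

We use three published results.

- **Hartman–Watson** [13]. For each $b>0$ there is a probability measure $\nu_b$ on $(0,\infty)$ such that the modified Bessel functions satisfy $I_n(b)/I_0(b)=\int e^{-n^2t/2}\,\nu_b(dt)$ for all integers $n$.
- **Prékopa–Leindler** (see [14]). If non-negative measurable functions on a Euclidean space satisfy $f_3((1-\delta)x+\delta y)\ge f_1(x)^{1-\delta}f_2(y)^\delta$, then $\int f_3\ge(\int f_1)^{1-\delta}(\int f_2)^\delta$. This holds for any $\delta\in(0,1)$, and implies that marginals of log-concave functions are log-concave.
- **Brascamp–Lieb** [14]. If the Hessian of $S$ is at least $\beta'$ times the identity, an $A$-Lipschitz function has variance at most $A^2/\beta'$ under the density proportional to $e^{-S}$.

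Writing the XY model as a mixture of Villain models follows Ref. [15]. Summing over the signs of neutral vortex clusters goes back to Fröhlich and Spencer [16].

### 1. Gaussian representation

By the Hartman–Watson identity, the normalised bond weight is
$$w_b(\vartheta)=\frac{e^{b\cos\vartheta}}{I_0(b)}=\int p_t(\vartheta)\,\nu_b(dt),\qquad p_t(\vartheta)=\sum_ne^{-n^2t/2+in\vartheta}=\sqrt{\frac{2\pi}t}\sum_{\xi\in\vartheta+2\pi\mathbb Z}e^{-\xi^2/2t}.$$
We may therefore attach to each bond a variance $t_e$ and a real variable $\xi_e\equiv\nabla_e\theta\pmod{2\pi}$. Given $t$, the weight is $e^{-Q(\xi)/2}$, with $Q(\xi)=\sum_e\xi_e^2/t_e$.

The allowed fields $\xi$ are those whose circulations all lie in $2\pi\mathbb Z$. They form a countable union of translates of the space of gradients, each carrying the same Lebesgue measure. The *charge* $q$ of a triangle is its circulation divided by $2\pi$.

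Completing the square gives, for every real bond field $A$,
$$\mathbb E\big[e^{\sum A_e\xi_e}\,\big|\,t\big]=e^{\sum t_eA_e^2/2}\,\frac{\int\prod p_{t_e}(\nabla_e\theta-t_eA_e)\,d\theta}{\int\prod p_{t_e}(\nabla_e\theta)\,d\theta}\le e^{\sum t_eA_e^2/2}.\tag{B1}$$
The inequality holds because the Fourier coefficients of $p_t$ are positive.

Call a bond *irregular* if $|\beta_et_e-1|>\delta$. Call it *bad* if it is irregular or $|\xi_e|\ge2$. Since $6<2\pi$, every charged triangle has a bad bond.

**Lemma B1.** *There is $c=c(\delta)>0$ such that, for large $N$, any $n$ given bonds are all bad with probability at most $e^{-c\beta n}$.*

*Proof.* We first show that the bad part of $w_b$ is at most $e^{-cb}$, uniformly in $\vartheta$. From $I_0(b)\ge ce^b/\sqrt b$ and $\sum_nI_n(b)e^{ny}=e^{b\cosh y}$ we have, for $y>0$,
$$w_b(y)\le C\sqrt b\,e^{-b(1-\cos y)},\qquad \frac{I_n(b)}{I_0(b)}\le C\sqrt b\,e^{b(\cosh y-1)-|n|y}.\tag{B2}$$
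Put $t_\pm=(1\pm\delta)/b$. There are three contributions.

*Large variances.* Pairing opposite terms in the Gaussian sum gives $p_t(y)\ge p_t(0)e^{-y^2/2t}\ge e^{-y^2/2t}$. Hence $\nu_b(t>t_+)\le w_b(y)e^{y^2/2t_+}$, which is exponentially small for a small fixed $y$. On this range $p_t\le C\sqrt b$.

*Small variances.* With $n=\lceil yb\rceil$,
$$\nu_b(t<t_-)\le e^{n^2t_-/2}\,\frac{I_n(b)}{I_0(b)}\le C\sqrt b\,e^{b[\cosh y-1-(1+\delta)y^2/2]},$$
again exponentially small for a small fixed $y$. The contribution to $w_b$ is at most $(2b+1)\nu_b(t<t_-)+\sum_{|n|>b}I_n/I_0$. The last sum is exponentially small by (B2) with $y=1$.

*Large gradients.* For $t_-\le t\le t_+$, the terms with $|\xi|\ge2$ contribute at most $C\sqrt b\,e^{-2/t_+}$.

The required probability is therefore at most $e^{-c\beta n}Z'/Z$, where $Z$ is the partition function and $Z'$ has the weights of the given bonds replaced by $1$. The Fourier coefficients of $w_b$ are positive and the zeroth one equals $1$, so $Z'\le Z$. ∎

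### 2. Isolating the defects

Mark the endpoints of irregular bonds and the corners of charged triangles. Every marked site is a corner of a triangle with a bad bond, and each bad bond accounts for at most four sites.

By Lemma B1, the probability that some hexagon of radius $N^{c_0}$ contains more than $4n$ marked sites is at most $N(CN^{2c_0}e^{-c\beta})^n$. Since $\beta$ is of order $\ln N$, we can choose $c_0\in(0,1/4)$ small and then $n_0=4n$ large so that, outside a negligible event:

**(i)** No hexagon of radius $N^{c_0}$ contains more than $n_0$ marked sites.

Let $\mu\ge2$ be an integer, to be fixed in the next subsection. Start with a hexagon of radius $r_0=\lceil\beta\rceil$ around each marked site. Whenever $B(x,r)$ and $B(x',r')$, with $r\ge r'$, have intersecting *enlargements* $B(x,r^\mu)$ and $B(x',r'^\mu)$, replace them by $B(x,r^{\mu+1})$, which contains both. Perform these mergers in a fixed order.

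A hexagon of radius $r_0^{(\mu+1)^j}$ produced in this way contains at least $j+1$ marked sites. By (i), $j$ never reaches $n_0$, so all radii are bounded by a power of $\ln N$.

Call the final hexagons *cores*. Their enlargements are disjoint. They cover $o(N)$ sites, since there are $O(N^{1-2c_0})$ marked sites. Every marked site lies strictly inside a core.

We claim that, outside another negligible event:

**(ii)** For each core $\gamma=B(x,r)$ there is a bond field $\zeta_\gamma$, supported on bonds with an endpoint strictly inside $\gamma$, which has the same charges as $\xi$ in $\gamma$ and satisfies $Q(\zeta_\gamma)\le r^6$.

First we show that cores are neutral. The circulation of $\xi$ is the same on all cycles $\partial B(x,j)$ with $r\le j\le r^\mu$. Average it with weights proportional to $1/j$. This represents it as $\sum A_e\xi_e$, with
$$\sum_eA_e^2=6\Big(\sum_{j=r}^{r^\mu}\frac1j\Big)^{-1}\le\frac C{\ln\beta}.$$
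By (B1), the probability that these cycles have no irregular bond and $|\sum A_e\xi_e|\ge2\pi$ is at most $2e^{-c\beta\ln\beta}$. This remains negligible after summing over all $x$ and admissible $r$. Likewise, (B1) gives $|\xi_e|\le\beta\sqrt{t_e}$ on every bond, except with probability at most $6Ne^{-\beta^2/2}$.

On the boundary of a neutral core we can then write $\xi=\nabla f$ with $|f|\le Cr\sqrt\beta$. Extend $f$ by zero inside. Set $\zeta_\gamma=\xi-\nabla f$ on the core and $\zeta_\gamma=0$ elsewhere. Bonds touching the boundary are regular, so $Q(\zeta_\gamma)\le C\beta^2r^3\le r^6$. This proves (ii).

From now on we assume (i) and (ii), and condition on the *environment*: the variances $t$, and the charges up to a sign reversal in each core. The cores and both properties are unchanged by these reversals.

### 3. Integrating out the defects

Fix one choice of the fields $\zeta_\gamma$ for the given environment. The allowed configurations are exactly
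$$\xi=\nabla\psi+\sum_\gamma\sigma_\gamma\zeta_\gamma,\qquad\sigma_\gamma=\pm1,\qquad\psi_x=k\cdot x+\varphi_x .$$
Here $\varphi$ is periodic and defined up to a constant, and $k$ runs over the whole reciprocal lattice of the box. For a core without charges we take $\zeta_\gamma=0$, and its sign only contributes a constant factor.

Let $\Omega$ be the set of sites not strictly inside an enlargement. It is connected, and on it $s=e^{i\psi}$ up to a global phase.

Let $\psi^t$ be the extension of $\psi|_\Omega$ that minimises $Q(\nabla\psi)$, and write $\psi=\psi^t+f$. Within one enlargement, orthogonality gives
$$Q(\nabla\psi+\sigma\zeta_\gamma)=Q(\nabla\psi^t)+2\sigma\ell_\gamma(\psi)+Q(\nabla f+\sigma\zeta_\gamma),\qquad\ell_\gamma(\psi)=\sum_e\frac{\nabla_e\psi^t\,\zeta_{\gamma,e}}{t_e}.$$
The integral over $f$ does not depend on $\sigma$, as the change $f\to-f$ shows. After summing over signs, the field on $\Omega$ has weight $e^{-S}$, where
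$$S(\psi)=\tfrac12Q(\nabla\psi^t)-\sum_\gamma\ln\cosh\ell_\gamma(\psi).$$
This formula defines $S$ for all real $k$. Henceforth $\psi$ denotes the ordinary harmonic extension of its values on $\Omega$.

**Lemma B2.** *The function $S$ is even. For a suitable absolute constant $\mu$ and large $N$, its Hessian satisfies*
$$(1-3\delta)\beta D\le S''\le(1+3\delta)\beta D .$$

*Proof.* Evenness is clear. For the bounds we use Widman's hole-filling argument [17]. Consider a core $B(x,r)$ and put $R=r^\mu$. Let $u$ minimise $Q(\nabla u)$ in the enlargement, given its boundary values. Let $\mathcal E(j)$ be its energy on bonds with an endpoint at distance less than $j$ from $x$.

For $r\le j\le R/2$, let $\bar u$ be the mean of $u$ on the annulus between radii $j$ and $2j$. Let $\chi$ rise linearly from $0$ to $1$ across that annulus. The function
$$\tilde u=\bar u+\chi(u-\bar u)$$
is constant on $B(x,j)$ and equals $u$ from radius $2j$ onwards.

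On the annulus $1/t_e\in[\beta/2,2\beta]$. The Poincaré inequality there bounds the energy of $\tilde u$ within radius $2j$ by $C[\mathcal E(2j)-\mathcal E(j)]$, with an absolute $C$. Minimality of $u$ then gives $\mathcal E(j)\le(1-1/C)\mathcal E(2j)$. Iterating, we find $\mathcal E(2r)\le C(r/R)^{\alpha_0}\mathcal E(R)$ for an absolute $\alpha_0>0$. Choose $\mu$ with $(\mu-1)\alpha_0\ge7$, so that
$$\mathcal E(2r)\le Cr^{-7}\mathcal E(R).\tag{B3}$$

This has two consequences. First, (ii) and the Cauchy–Schwarz inequality give $\ell_\gamma^2\le r^6\mathcal E(r)\le C\beta^{-1}\mathcal E(R)$. Since the enlargements are disjoint,
$$\sum_\gamma\ell_\gamma(\psi)^2\le C\beta^{-1}Q(\nabla\psi^t).\tag{B4}$$

Second, taking $j=r$ shows that $\psi^t$ can be made constant on each core at a relative energy cost $o(1)$, without changing it on $\Omega$. The same holds for the harmonic extension $\psi$ and the energy $D$. For functions constant on cores, only regular bonds contribute to either energy, and on those bonds $|1/(\beta t_e)-1|\le3\delta/2$. Using each modified minimiser as a competitor in the other problem gives
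$$(1-2\delta)\beta D(\psi)\le Q(\nabla\psi^t)\le(1+2\delta)\beta D(\psi).$$
Together with (B4) and $0\le(\ln\cosh)''\le1$, this proves the lemma. ∎

Write $\beta'=(1-3\delta)\beta$.

### 4. Typical configurations without winding

In this subsection we condition further on $k=0$, and constants do not depend on $\delta$ or on the environment. The lattice Green function $G(x)=N^{-1}\sum_{k\ne0}e^{ik\cdot x}/\lambda(k)$ satisfies
$$G(0)=\frac{\ln N}{4\sqrt3\,\pi}+O(1),\qquad\frac1N\sum_xG(x)^2=\sum_{k\neq0}\frac1{(N\lambda(k))^2}=O(1).\tag{B5}$$
The first formula follows by comparing the sum with an integral, using $\lambda\simeq\frac32|k|^2$ and the area $\sqrt3/2$ per site. In particular $G(0)/\beta\to2\tau$.

For $x,y\in\Omega$ put
$$X=\psi_x-\psi_y,\qquad v=\frac{G(\cdot-x)-G(\cdot-y)}\beta,\qquad\Delta=\beta D(v)=\frac{2[G(0)-G(x-y)]}\beta\le C .$$
The function $v$ is harmonic outside $\Omega$, so it is an allowed direction of variation. It satisfies $\beta D(v,\psi)=X$ and $\partial_vX=\Delta$.

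The variable $Y=\partial_vS-X$ is odd, so it has mean zero. By Lemma B2 it is $3\delta\sqrt{\beta\Delta}$-Lipschitz for the norm $\sqrt D$. The Brascamp–Lieb inequality gives $\mathbb E|Y|\le C\delta$.

Let $\Gamma(u)=\mathbb Ee^{iuX}$. Integration by parts in the direction $v$ gives
$$iu\Delta\,\Gamma(u)=\mathbb E\big[(X+Y)e^{iuX}\big].$$
Hence $|\Gamma'+u\Delta\Gamma|\le C\delta$, and $|\Gamma(1)-e^{-\Delta/2}|\le C\delta$. By (B5), $e^{-\Delta/2}$ tends to $m_0^2$ in mean over pairs $x,y$. Since $|\Omega|/N\to1$, the field $z=e^{i\psi}$ satisfies, for large $N$ and uniformly over Fourier modes $k'$,
$$\mathbb E|\hat z_{k'}|^2=m_0^2\,\mathbf 1_{k'=0}+O(\delta).$$

For $A\ge1$, at most $CA$ modes have $N\lambda\le A$. Therefore $\mathbb E\|z-\hat z_0\|^2\le CA\delta+1/A$, which is $O(\sqrt\delta)$ for $A=\delta^{-1/2}$.

By the Poincaré inequality, $|\hat z_0|$ is $(N\lambda_1)^{-1/2}$-Lipschitz for $\sqrt D$. Its variance is thus $O(1/\beta)$, and $\mathbb E(|\hat z_0|-m_0)^2\le C\delta$. Markov's inequality shows that the set
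$$\mathcal A=\big\{\psi:\ k=0,\ \|e^{i\psi}-m_0e^{i\alpha}\|\le C\delta^{1/4}\text{ for some }\alpha\big\}$$
carries at least half the weight of the sector $k=0$.

### 5. Large deviations

Let $Z_k=\int e^{-S(k\cdot x+\varphi)}d\varphi$ for real $k$. We have $D(k\cdot x+\varphi)=D_k+D(\varphi)$, where $D_k=\frac32N|k|^2$. By Lemma B2, $S-\beta'D_k/2$ is convex and even. Hence $Z_ke^{\beta'D_k/2}$ is log-concave and even, and
$$Z_k\le Z_0\,e^{-\beta'D_k/2}.\tag{B6}$$
On the reciprocal lattice $D_k\ge c|n|^2$. The sectors with $D_k>E$ therefore have total probability at most $Ce^{-(\beta'-1)E/2}$, and the number of other sectors is bounded.

For each of those sectors we use Maurey's argument [18]. Let $\mathcal B_k$ be the set of its fields $\psi$ such that $D(\psi-\psi')>E$ for all $\psi'\in\mathcal A$. For such a pair, Lemma B2 gives
$$S\big((1-\delta)\psi'+\delta\psi\big)\le(1-\delta)S(\psi')+\delta S(\psi)-\tfrac12\delta(1-\delta)\beta'E .$$
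The interpolated field has slope $\delta k$. The Prékopa–Leindler inequality and (B6) yield
$$Z_0\ge Z_{\delta k}\ge e^{\delta(1-\delta)\beta'E/2}\Big(\frac{Z_0}2\Big)^{1-\delta}\Big(\int_{\mathcal B_k}e^{-S}\Big)^{\delta}.$$
The probability of $\mathcal B_k$ is thus at most $2^{1/\delta}e^{-(1-\delta)\beta'E/2}$.

Outside all these exceptional events, $D(\psi-\psi')\le E$ for some $\psi'\in\mathcal A$. With $\alpha$ the phase associated with $\psi'$, put
$$u=e^{i(\psi-\psi'+\alpha)},\qquad f=e^{i(\psi'-\alpha)}-m_0 .$$
Then $u$ is a periodic unit field with $D(u)\le E$. Moreover $e^{i\psi}-m_0u=fu$, with $|f|\le2$ and $\|f\|\le C\delta^{1/4}$.

It remains to bound $\|fu\|$. For each mode $k'$, the Cauchy–Schwarz inequality in Fourier space gives
$$|\widehat{fu}_{k'}|^2\le\|f\|^2\big[1+D(ue^{-ik'\cdot x})\big]\le2\|f\|^2(1+E)\big(1+N\lambda(k')\big).$$
Splitting the modes at $N\lambda=A=\delta^{-1/4}$, we obtain
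$$\|fu\|^2\le CA(1+E)\delta^{1/2}+4/A\le C(1+E)\delta^{1/4}.$$

Up to a global phase, $s$ differs from $e^{i\psi}$ on only $o(N)$ sites. For small $\delta$ and large $N$ it follows that $s\in\mathcal N(E,\varepsilon)$. All bounds are uniform in the environment, so
$$\mathbb P_0\big(s\notin\mathcal N(E,\varepsilon)\big)\le Ce^{-M\beta}+C_{\delta,E}\,e^{-(1-\delta)(1-3\delta)\beta E/2}.$$
Taking $M=E$, and letting $\delta\to0$ after $N\to\infty$, proves Proposition 6. ∎
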